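\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{Th}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{rmk}{Remark}
\newcommand{\bb}{\mathbb}
\newcommand{\ms}{\mathscr}
\newcommand{\mr}{\mathrm}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title{The Accidental Degeneracy Characterizes\\ the Generalized MICZ-Kepler Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the accidental degeneracy singles out the hydrogen atom, and each
$(2n+1)$-dimensional generalized MICZ-Kepler problem, in a large class of
hamiltonians on which no symmetry is imposed. In a core region the topology, the
metric, the gauge field and the potential are arbitrary, and outside the core
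the Coulomb potential may carry an anisotropic power-law tail. Such a
hamiltonian either is the generalized MICZ-Kepler hamiltonian, up to an isometry
and a gauge transformation, or splits every sufficiently high energy level by at
least a power of the principal quantum number. In particular, the multiplicities
of the energy levels alone force the $\mr{Spin}(2,2n+2)$ dynamical symmetry. As
a byproduct, every nonzero compactly supported $L^2$ perturbation of the hydrogen
atom splits each high level by a fixed fraction of the level spacing.
\end{abstract}

\tableofcontents

\section{Introduction}

In a typical central potential on $\bb R^3$, an energy level carries a single
irreducible representation of the rotation group. In the Coulomb potential the
$I$-th excited level carries $I+1$ of them and has multiplicity $(I+1)^2$. Pauli
and Fock traced this \emph{accidental degeneracy} to a hidden $\mr{SO}(4)$
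symmetry. McIntosh and Cisneros \cite{MC} and Zwanziger \cite{Zw} found that it
survives when the nucleus is given a magnetic charge, provided the right inverse
square term is added. Iwai \cite{Iwai} extended their models to dimension five,
and Meng \cite{Meng} extended them to all dimensions.

The source of the degeneracy of these models is well understood. Building on the
work of Barut and Bornzin \cite{BB}, Meng and Zhang \cite{MZ} showed that the
bound states in dimension $D=2n+1$ form a unitary highest weight module of
$\mr{Spin}(2,2n+2)$ whose $K$-types are the energy eigenspaces. Later work
produced many more models and realizations of this kind from Jordan algebras
\cite{MengJ,MengG,HKM}. All these results start from a symmetry and deduce a
degeneracy. The present paper is about the converse question: \emph{must a
hamiltonian with this degeneracy be a generalized MICZ-Kepler hamiltonian?} We
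do not assume spherical symmetry, the existence of a conserved quantity, or the
smallness of any perturbation.

Fix an integer $n\ge 1$ and $\mu\in\frac12\bb Z$. The generalized MICZ-Kepler
hamiltonian with magnetic charge $\mu$ acts on sections of the monopole bundle
$\mathcal S^{2\mu}$ over $\bb R^D_*=\bb R^D\setminus\{0\}$ by
\[
H_\mu=\tfrac12\nabla^*\nabla+U_\mu,\qquad
U_\mu=\frac{\mu^2+(n-1)|\mu|}{2r^2}-\frac1r .
\]
Throughout the paper we write
\[
\boxed{\,E(s)=-\frac1{2s^2},\qquad \nu=I+n+|\mu|,\qquad E_I=E(\nu).\,}
\]
The negative eigenvalues of $H_\mu$ are the $E_I$, $I=0,1,2,\ldots$. The
multiplicity $d_I$ of $E_I$ is the dimension of the $\mr{Spin}(2n+2)$-module
with highest weight $(I+|\mu|,|\mu|,\ldots,|\mu|,\mu)$. Here is the class of
competitors.

\begin{Def}\label{def}
Let $M$ be a connected Riemannian manifold without boundary, not necessarily
complete. Let $\mathcal F\to M$ be a hermitian vector bundle with a unitary
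connection $\nabla$ and a smooth hermitian endomorphism $U$. Assume:

(i) An open subset of $M$ is identified with $\{r>R_0\}\subset\bb R^D$ in such a
way that the metric, the bundle and the connection become those of $H_\mu$, and
$U=U_\mu+W$ for a real function $W$.

(ii) Either $W=0$ for large $r$, or
\begin{equation}\label{tail}
W=r^{-m}Y(x/r)+O(r^{-m-1}),
\end{equation}
where $m\ge2$ is real and $Y$ is a continuous function on $\mr S^{2n}$ which is
not identically zero and, if $m=2$, is not odd.

(iii) The operator $\frac12\nabla^*\nabla+U$ is bounded below on
$C_c^\infty(M,\mathcal F)$. For each $R>R_0$, its Friedrichs extension $H_R$ on
the \emph{core} $M_R=M\setminus\{r\ge R\}$ has compact resolvent.

\noindent Then its Friedrichs extension $H$ on $M$ is called a \emph{Rydberg
hamiltonian}.
\end{Def}

The core may contain several nuclei, monopoles or hard obstacles, all of which
are left out of $M$. It may also contain handles and arbitrary smooth fields. We
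call $H$ \emph{equivalent} to $H_\mu$ if there are an isometry of $M$ onto an
open subset of full measure in $\bb R^D_*$, and a unitary bundle isomorphism
covering it, which carry $\nabla$, $U$ and $H$ to the monopole connection,
$U_\mu$ and $H_\mu$.

The negative spectrum of $H$ turns out to be discrete. To measure how far it is
from being degenerate, we surround $E_I$ by the \emph{window}
\[
Z_I=\big[E(\nu-\tfrac12),\,E(\nu+\tfrac12)\big),
\]
whose length is asymptotic to $I^{-3}$. The \emph{splitting} $w_I$ is the least
length of a closed interval in $Z_I$ containing at least $d_I$ eigenvalues of
$H$, counted with multiplicity. If there is no such interval, $w_I=\infty$. Our
main result is the following.

\begin{Th}\label{main}
Let $H$ be a Rydberg hamiltonian.

1) If $H$ is not equivalent to $H_\mu$, there is an $N$ such that
$w_I\ge I^{-N}$ for all large $I$. In particular, if $H$ has an eigenvalue of
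multiplicity at least $d_I$ in $Z_I$ for infinitely many $I$, then $H$ is
equivalent to $H_\mu$.

2) The following statements are equivalent.

\quad (a) The multiplicities of the successive negative eigenvalues of $H$ and
the numbers $d_0,d_1,\ldots$ form the same sequence, after finitely many initial
terms are removed from each.

\quad (b) The closed span of the negative energy eigenspaces of $H$ carries the
unitary highest weight representation of $\mr{Spin}(2,2n+2)$ with highest weight
$(-(n+|\mu|),|\mu|,\ldots,|\mu|,\mu)$, and $H$ commutes with the maximal compact
subgroup.

\quad (c) $H$ is equivalent to $H_\mu$.
\end{Th}

Statement (a) involves neither the energies nor the eigenfunctions. It is a list
of integers, and it determines the manifold, the metric, the gauge field and the
potential. For the hydrogen atom ($n=1$, $\mu=0$, $d_I=(I+1)^2$) we can allow
rough potentials and name the exponent.

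\begin{Th}\label{hyd}
1) Let $H=-\frac12\Delta-\frac1r+W$ on $\bb R^3$, where
$W\in L^2_{\mr{loc}}(\bb R^3)$ is real, nonzero, and satisfies (ii). There is a
$c>0$ such that, for all large $I$, we have $w_I\ge cI^{-3}$ if $W$ has compact
support, and $w_I\ge cI^{-2m-1/2}$ otherwise.

2) Let $\varrho$ be a finite signed measure on $\bb R^3$ with compact support
and total charge $1$. If $-\frac12\Delta-\varrho*\frac1r$ has an eigenvalue of
multiplicity at least $(I+1)^2$ in $Z_I$ for infinitely many $I$, then $\varrho$
is a point charge.
\end{Th}

The exponent $3$ is optimal, see Remark \ref{sharp}. Some hypothesis at infinity
is needed in Theorem \ref{main}. Indeed, for $a>0$, the eigenvalue equation of
$(1+a/r)^{-1}H_\mu$ at energy $E$ is that of $H_\mu$ with Coulomb charge $1+aE$,
so the multiplicities are again the $d_I$. This is a Taub--NUT type model
\cite{IK}, with metric $(1+a/r)\,dx^2$. On the other hand, we do not know whether
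all of condition (ii) is needed. It leaves out, for example, odd $r^{-2}$ tails
and nonzero tails which decay faster than every power.

The closest earlier questions concern spheres. Weinstein \cite{We} and Guillemin
\cite{Gu} related the eigenvalue clusters of a Schr\"odinger operator on a sphere
to averages of the potential over great circles. Zelditch \cite{Ze}, following a
question of Yau, studied the metrics which have the multiplicities of the round
one. Uribe and Villegas-Blas \cite{UV} obtained cluster asymptotics for small
semiclassical perturbations of the hydrogen atom. We borrow the averaging idea to
remove the tail. It gives no information on the core, which almost all highly
excited states avoid. For the core we use an idea from quantum defect theory
\cite{Se}: the high levels sample, at energies accumulating at zero, a quantity
which is analytic in the energy. We show that a narrow splitting forces every
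Taylor coefficient of a difference of Dirichlet-to-Neumann maps to vanish. The
boundary control method of Belishev and Kurylev \cite{BK,KKL}, developed for
bundles in \cite{KOP}, then recovers the core. We give the version we need,
because our cores are singular.

In section \ref{review} we recall the bound states of $H_\mu$ and estimate those
of large angular momentum. In section \ref{dyn} we use the dynamical symmetry to
bound the resolvent of $H_\mu$ uniformly in the level and in the angular
momentum. In section \ref{prelim} we count eigenvalues and deal with the tail. In
section \ref{final} we deal with the core and prove the theorems. The appendix
contains the fact about the wave equation on which the last step rests.

\section{Review of generalized MICZ-Kepler problems}\label{review}

The letters $C$ and $c$ denote positive constants independent of $I$. Inner
products are linear in the first variable.

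\subsection{The bound states}

The following facts are taken from \cite{Meng} and \cite[section IV]{MZ}. The
bundle $\mathcal S^{2\mu}$ and its connection are pulled back from the
homogeneous bundle over $\mr S^{2n}=\mr{Spin}(2n+1)/\mr{Spin}(2n)$ whose fiber
has highest weight $(|\mu|,\ldots,|\mu|,\mu)$. The space $\ms L$ of $L^2$
sections over the unit sphere decomposes as
\[
\ms L=\widehat{\bigoplus}_{l\ge0}\ms R_l ,
\]
where $\ms R_l$ is the irreducible $\mr{Spin}(2n+1)$-module with highest weight
$(l+|\mu|,|\mu|,\ldots,|\mu|)$. Put $L=l+|\mu|+n-1\ge0$. On the sections
$r^{-n}y(r)e$ with $e\in\ms R_l$, which form the $l$-th \emph{channel}, $H_\mu$
acts on $y\in L^2(\bb R_+,dr)$ as the Friedrichs extension of
\[
h_l=-\frac12\frac{d^2}{dr^2}+\frac{L(L+1)}{2r^2}-\frac1r .
\]
The functions
\[
u_k(x)=\Big(\frac{k!}{\Gamma(k+2L+2)}\Big)^{1/2}(2x)^{L+1}e^{-x}
\mr L_k^{2L+1}(2x),\qquad k\ge0,
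\]
where $\mr L_k^\alpha$ is the Laguerre polynomial, form an orthonormal basis of
$L^2(\bb R_+,dx/x)$. The negative spectrum of $h_l$ consists of the simple
eigenvalues $E(k+L+1)$, and this remains true for every real $L>-\frac12$. For
$l\le I$, the normalized eigenfunction of $h_l$ with eigenvalue $E_I$ is
\[
y_{I,l}(r)=\nu^{-1}u_{I-l}(r/\nu).
\]
Thus the eigenspace $\ms H_I$ of $H_\mu$ is the sum of the spaces
$r^{-n}y_{I,l}\ms R_l$ with $l\le I$. In particular
$d_I-d_{I-1}=\dim\ms R_I\to\infty$.

\subsection{Basic estimates for the highly excited states}

\begin{Lem}\label{radial}
Let $I\to\infty$, and let $m\ge2$.

1) For each $s\ge0$ we have $\int r^{-s}y_{I,l}^2\,dr=O(\nu^{-2s})$, uniformly
for $I/2\le l\le I$. For these $l$ and fixed $0<a<b$, the norms of
$r^{-s}y_{I,l}$ in $L^2(0,b)$ and of $y_{I,l}'$ in $L^2(a,b)$ are
$O(\nu^{-\infty})$.

2) $\nu^{2m}\int r^{-m}y_{I,I}^2\,dr\to1$, and
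$\liminf\nu^{2m}\int r^{-m}y_{I,\lceil I/2\rceil}^2\,dr\ge2$.

3) $\sqrt{2\nu}\,\nu^{2m}\int r^{-m}y_{I,I}\,y_{I,I-1}\,dr\to m-2$.

4) For fixed $l$ and $R$, $\nu^{3/2}y_{I,l}(R)\to\kappa_l:=\sqrt{2R}\,
J_{2L+1}(\sqrt{8R})$.
\end{Lem}

\begin{proof}
1) Write $y=y_{I,l}$. Multiply $h_ly=E_Iy$ by $r^{-s}y$ and integrate. As
$E_I<0$, for fixed $s$ and large $L$ we get
\[
\frac12\int|(r^{-s/2}y)'|^2+\frac{L(L+1)-s^2/4}{2}\int r^{-s-2}y^2
\le\int r^{-s-1}y^2 .
\]
Induction from $s=-1$ gives the first claim for integer $s$, and H\"older's
inequality gives it for all $s$. The other claims follow from the first claim
and the displayed inequality by taking $s$ large.

2), 3) Put $t=2r/\nu$. Up to positive factors, $y_{I,I}$ and $y_{I,I-1}$ are
$t^\nu e^{-t/2}$ and $t^{\nu-1}(2\nu-2-t)e^{-t/2}$. Their squared norms in
$L^2(dt)$ are $\Gamma(2\nu+1)$ and $2\nu\Gamma(2\nu-1)$. Hence
\[
\int r^{-m}y_{I,I}^2=\Big(\frac2\nu\Big)^m\frac{\Gamma(2\nu+1-m)}{\Gamma(2\nu+1)},
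\qquad
\int r^{-m}y_{I,I}y_{I,I-1}=\Big(\frac2\nu\Big)^m
\frac{(m-2)\Gamma(2\nu-m)}{\sqrt{2\nu\Gamma(2\nu+1)\Gamma(2\nu-1)}},
\]
which gives the two limits. The lower bound follows from Jensen's inequality and
the standard formula $\int r^{-2}y_{I,l}^2=\nu^{-3}(L+\frac12)^{-1}$.

4) This is the Mehler--Heine formula
$k^{-\alpha}\mr L_k^\alpha(z/k)\to z^{-\alpha/2}J_\alpha(2\sqrt z)$, which holds
locally uniformly in $z$ \cite[Theorem 8.1.3]{Sz}.
\end{proof}

For a great circle $\mathcal C\subset\mr S^{2n}$, let $\Av_{\mathcal C}$ denote
the average over $\mathcal C$.

\begin{Lem}\label{angular}
For each great circle $\mathcal C$ there are unit vectors
$e_l^{\mathcal C}\in\ms R_l$ and an orthonormal basis $v_1,v_2$ of the plane of
$\mathcal C$ with the following property. Put
$\zeta_{\mathcal C}(x)=x\cdot v_1+i\,x\cdot v_2$. For every continuous function
$Y$, as $l,l'\to\infty$,
\[
\langle Ye_l^{\mathcal C},e_l^{\mathcal C}\rangle\to\Av_{\mathcal C}Y,\qquad
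\langle Ye_l^{\mathcal C},e_{l-1}^{\mathcal C}\rangle\to
\Av_{\mathcal C}(\zeta_{\mathcal C}Y),\qquad
\langle Ye_l^{\mathcal C},e_{l'}^{\mathcal C'}\rangle\to0\quad
(\mathcal C\ne\mathcal C').
\]
\end{Lem}

\begin{proof}
It is enough to construct the vectors for the circle in the $(x_1,x_2)$-plane
and to rotate them. Order the weights so that $\zeta=x_1+ix_2$ is a highest
weight vector, and let $e_0\in\ms R_0$ be a unit highest weight vector. Then
$\zeta^le_0$ is a highest weight vector of weight $(l+|\mu|,|\mu|,\ldots,|\mu|)$,
so it lies in $\ms R_l$. Let $e_l=c_l\zeta^le_0$ be its normalization, with
$c_l>0$.

The function $|e_0|^2$ is real analytic, nonzero, and invariant under the
rotations of the plane. Since $|\zeta|$ attains its maximum $1$ exactly on
$\mathcal C$, the probability densities $|e_l|^2$ converge weakly to the uniform
measure on $\mathcal C$. This gives the first limit. It also gives
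$c_l/c_{l-1}\to1$, and hence the second limit.

Two distinct great circles meet in at most two points. So the sphere is the union
of a closed set missing $\mathcal C'$ and a closed set which meets $\mathcal C$
in arcs of arbitrarily small length. The third limit follows from the
Cauchy--Schwarz inequality on each of these sets.
\end{proof}

\section{The dynamical symmetry and the resolvent}\label{dyn}

Fix $R>0$ and define the traces
\[
\gamma\psi=R^n\psi(R,\cdot)\in\ms L,\qquad
\gamma_1\psi=\tfrac12R^n\partial_r\psi(R,\cdot).
\]
The map $\gamma$ is bounded on the form domain of $H_\mu$, so $\gamma^*$ maps
$\ms L$ to the dual of that domain. Let $P_I$ be the orthogonal projection onto
$\ms H_I$, and let $S_I=(H_\mu-E_I)^{-1}(1-P_I)$ be the reduced resolvent.

\begin{Prop}\label{res}
We have $\|S_I\|\le C\nu^3$, $\|\gamma S_I\|=\|S_I\gamma^*\|\le C\nu^{3/2}$ and
$\|\gamma S_I\gamma^*\|\le C$.
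\end{Prop}

\begin{proof}
The first bound expresses the level spacing. The operator
$G(\lambda)=\gamma(H_\mu-\lambda)^{-1}\gamma^*$ acts on $\ms R_l$ by a scalar
$g_l(\lambda)$, the value of the Green function of $h_l$ at $(R,R)$. We
\underline{claim} that, with $C$ independent of $l$ and of $s>0$,
\begin{equation}\label{green}
|g_l(E(s))|\le\frac{C}{|\sin\pi(s-L)|}.
\end{equation}

The radial part of the generator $\Gamma_{-1}$ of the center of the maximal
compact subgroup \cite{MZ} is the operator
$\Gamma=\frac x2\big(-\partial_x^2+L(L+1)x^{-2}+1\big)$ on $L^2(dx/x)$. It
satisfies $\Gamma u_k=(k+L+1)u_k$. The substitution $r=sx$ turns $h_l-E(s)$ into
$s^{-2}x^{-1}(\Gamma-s)$. This yields the classical Sturmian expansion
\[
g_l(E(s))=s\sum_{k\ge0}\frac{u_k(x)^2}{k+L+1-s},\qquad x=R/s .
\]
For $\operatorname{Re}\tau>0$, the Hille--Hardy formula \cite[Theorem 5.1]{Sz}
gives the diagonal of the kernel of $e^{-\tau\Gamma}$:
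\[
K(\tau):=\sum_ku_k(x)^2e^{-\tau(k+L+1)}
=\frac{x}{\sinh(\tau/2)}\,e^{-2x\coth(\tau/2)}\,
\mr I_{2L+1}\Big(\frac{2x}{\sinh(\tau/2)}\Big).
\]
Such formulas underlie the known integral representations of the Coulomb Green
function \cite{Ho}. Since the spectrum of $\Gamma$ is equally spaced, we may
integrate $e^{ist}K(\epsilon+it)$ term by term over one period, and obtain
\[
2|\sin\pi(s-L)|\,\Big|\sum_k\frac{u_k(x)^2e^{-\epsilon(k+L+1)}}{k+L+1-s}\Big|
\le\int_0^{2\pi}|K(\epsilon+it)|\,dt .
\]
We have $|\mr I_\alpha(w)|\le C_\alpha|w|^{-1/2}e^{|\operatorname{Re}w|}$.
Moreover $\coth(\tau/2)\pm1/\sinh(\tau/2)$ are $\coth(\tau/4)$ and
$\tanh(\tau/4)$, which have positive real part. Therefore
$|K(\epsilon+it)|\le C_{L,x}(\sin\frac t2)^{-1/2}$, and dominated convergence as
$\epsilon\to0$ gives
\[
2|\sin\pi(s-L)|\,|g_l(E(s))|\le
R\int_0^{2\pi}\Big|J_{2L+1}\Big(\frac{2x}{\sin(t/2)}\Big)\Big|\frac{dt}{\sin(t/2)} .
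\]
For $\alpha\ge1$ and $v>0$ we have $|J_\alpha(v)|\le\min(v,v^{-1/3})$; the second
bound is due to Landau \cite{La}. As $\sin(t/2)$ is comparable to $t$ on
$(0,\pi)$, the last integral is at most an absolute constant times
$\int_0^\infty\min(v,v^{-1/3})\,dv/v<\infty$. The claim is proved.

Taking residues at $s=\nu$ in (\ref{green}) gives
$\|\gamma P_I\gamma^*\|\le C\nu^{-3}$. Let $\lambda_\pm=E(\nu\pm\frac12)$ and
\[
G^\perp(\lambda)=G(\lambda)-\frac{\gamma P_I\gamma^*}{E_I-\lambda}.
\]
By (\ref{green}), $\|G^\perp(\lambda_\pm)\|\le C$. Since $G^\perp$ is increasing
on $[\lambda_-,\lambda_+]$, the same bound holds for
$G^\perp(E_I)=\gamma S_I\gamma^*$. Finally, every $t\ne E_I$ in the spectrum of
$H_\mu$ satisfies $0<(t-\lambda_+)(t-\lambda_-)\le C(t-E_I)^2$. Hence
\[
G^\perp(\lambda_+)-G^\perp(\lambda_-)
=(\lambda_+-\lambda_-)\,\gamma\,\frac{1-P_I}{(H_\mu-\lambda_+)(H_\mu-\lambda_-)}\,\gamma^*
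\ge c\,\nu^{-3}\gamma S_I^2\gamma^* ,
\]
which gives the second bound.
\end{proof}

\section{Spectral aspects --- the preliminary part}\label{prelim}

From here to the end of subsection \ref{DN}, $H$ is either a Rydberg hamiltonian
or an operator as in part 1) of Theorem \ref{hyd}, with $M=\bb R^3$. Operators of
the second kind also satisfy (iii). After enlarging $R_0$, we may assume that
$|W|\le ar^{-2}$ for $r>R_0$, and that $W=0$ for $r>R_0$ if $W$ vanishes for
large $r$.

Let $q$ be the quadratic form of $H$. For real Lipschitz functions with
$\chi_1^2+\chi_2^2=1$ we have the localization formula
\begin{equation}\label{ims}
q(\chi_1\phi)+q(\chi_2\phi)=q(\phi)+\int\beta|\phi|^2,\qquad
\beta=\tfrac12\big(|d\chi_1|^2+|d\chi_2|^2\big).
\end{equation}
Since $q$ is bounded below, this shows that multiplication by a bounded Lipschitz
function is continuous on the form domain. We fix a smooth pair of functions of
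$r$ with $\chi_2=0$ for $r\le R_0+1$ and $\chi_2=1$ for $r\ge R_0+2$, extended by
constants to the rest of $M$. We write $\chi=\chi_2$.

\subsection{Counting the eigenvalues}

For a semibounded form or operator $A$, let $N(A;\lambda)$ be the largest
dimension of a subspace on which $A<\lambda$.

\begin{Lem}\label{count}
If $\lambda$ is an endpoint of a window, then
$|N(H;\lambda)-N(H_\mu;\lambda)|\le C$. Consequently the negative spectrum of $H$
is discrete, and there is an integer $k_0$ such that each $Z_I$ contains at most
$d_I+k_0$ eigenvalues of $H$.
\end{Lem}

\begin{proof}
Write $\lambda=E(s)$, so that $s-L\in\frac12+\bb Z$ in every channel. Let $K_t$
be the form of $H_\mu+tr^{-2}$ on sections with compact support in $\{r>R_0\}$.
Choose $b$ with $\beta\le br^{-2}$, and put $a'=a+b$.

The map $\phi\mapsto(\chi_1\phi,\chi_2\phi)$ is isometric. By (iii), the form
$q-\beta$ on $M_{R_0+3}$ has only finitely many negative eigenvalues. So
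(\ref{ims}) and the min-max principle give
$N(H;\lambda)\le N(K_{-a'};\lambda)+C$. The same argument, applied to
$H_\mu+a'r^{-2}$, gives $N(H_\mu+a'r^{-2};\lambda)\le N(K_a;\lambda)+C$. Since
$N(K_a;\lambda)\le N(H;\lambda)$, we conclude that
\[
N(H_\mu+a'r^{-2};\lambda)-C\le N(H;\lambda)\le N(K_{-a'};\lambda)+C .
\]

Adding $\pm a'r^{-2}$ to $h_l$ replaces $L$ by $L_\pm$, where
$(L_\pm+\frac12)^2=(L+\frac12)^2\pm2a'$. For all but finitely many $l$, these
numbers are real and $|L_\pm-L|<\frac12$. For those $l$ the number of eigenvalues
below $\lambda$ does not change. In each remaining channel, adding $a'r^{-2}$
changes it by at most $L_+-L+1$. This proves the lower bound.

For the upper bound, restricting a form to $r>R_0$ does not increase $N$. So we
only need to consider $K_{-a'}$ in finitely many channels. In each of them,
impose a Dirichlet condition at $r=R_0+a'$. This changes the count by at most
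one, and the bounded interval contributes at most $C$. On the remaining half-line
$r^{-1}+a'r^{-2}\le(r-a')^{-1}$, so comparison with the case $L=0$ shows that it
contributes at most $s$. As $N(h_l;\lambda)\ge s-L-1$, we are done.
\end{proof}

\begin{rmk}\label{sharp}
Suppose that $H=H_\mu+W$ with $|W|\le\frac1{16}r^{-2}$ everywhere. The same
comparison shows that each window contains exactly $d_I$ eigenvalues, so
$w_I\le CI^{-3}$. Thus the exponent $3$ in Theorem \ref{hyd} cannot be lowered.
\end{rmk}

When $w_I<\infty$, we fix an interval $Z\subset Z_I$ of length $w_I$ containing
at least $d_I$ eigenvalues, and a point $E_I+\sigma_I$ of $Z$. The next lemma
says that $H$ is nearly scalar on approximate eigenvectors, up to an error of
bounded rank.

\begin{Lem}\label{rank}
Let $w_I<\infty$. Let $\phi_1,\ldots,\phi_k\in\Dom H$ satisfy $\|\phi_i\|\le1$
and $\|(H-E_I)\phi_i\|\le\epsilon$. Then the matrix
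$\langle(H-E_I-\sigma_I)\phi_i,\phi_j\rangle$ is the sum of a matrix of rank at
most $k_0$ and a matrix whose entries have modulus at most
$w_I+C\nu^3\epsilon^2$.
\end{Lem}

\begin{proof}
Split the spectrum of $H$ into its parts in $Z$, in $Z_I\setminus Z$, and outside
$Z_I$. The first part contributes at most $w_I$ to each entry. The second part
contributes a matrix of rank at most $k_0$, by Lemma \ref{count}. For
$t\notin Z_I$ we have $|t-E_I|\ge c\nu^{-3}$, and therefore
$|t-E_I-\sigma_I|\le C\nu^3(t-E_I)^2$. So the third part contributes at most
$C\nu^3\epsilon^2$.
\end{proof}

We apply this to $\phi_i=\chi\psi_i$, where $\psi_i\in\ms H_I$ is a unit vector
in a channel $l\ge I/2$. By part 1) of Lemma \ref{radial},
\begin{equation}\label{quasi}
\|(1-\chi)\psi_i\|=O(\nu^{-\infty}),\qquad
(H-E_I)\chi\psi_i=\chi W\psi_i+O(\nu^{-\infty}).
\end{equation}
In particular, taking $k_0+1$ orthonormal vectors $\psi_i$, we see that
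\begin{equation}\label{center}
|\sigma_I|\le Cw_I+O(\nu^{-\infty})\qquad\text{if $W=0$ for $r>R_0$.}
\end{equation}

\subsection{A tail splits the levels}

\begin{Prop}\label{proptail}
If $W$ has the form (\ref{tail}), then $w_I\ge cI^{-2m-1/2}$ for all large $I$.
\end{Prop}

\begin{proof}
Otherwise $w_I=o(\nu^{-2m-1/2})$ along a sequence of levels, to which we restrict
$I$. Put $\tau_I=\nu^{2m}\sigma_I$. For a fixed number of vectors $\psi_i$ as in
(\ref{quasi}), consider the matrix
\[
A_{ij}=\nu^{2m}\langle r^{-m}Y\psi_i,\psi_j\rangle-\tau_I\langle\psi_i,\psi_j\rangle .
\]
By (\ref{quasi}) and part 1) of Lemma \ref{radial}, Lemma \ref{rank} applies with
$\epsilon=C\nu^{-2m}$. The matrix in that lemma equals
$\nu^{-2m}(A+O(\nu^{-2}))$. Since $3-2m\le-1$, it follows that
\begin{equation}\label{lowrank}
A=(\text{a matrix of rank at most }k_0)+o(\nu^{-1/2}).
\end{equation}
Let $\mathcal C_0,\ldots,\mathcal C_{k_0}$ be any $k_0+1$ distinct great circles,
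and put $\psi_{i,l}=r^{-n}y_{I,l}\,e_l^{\mathcal C_i}$. We use Lemmas
\ref{radial} and \ref{angular} to pass to the limit in (\ref{lowrank}) in three
ways. Recall that a limit of matrices of rank at most $k_0$ has rank at most
$k_0$. Recall also Funk's theorem: a continuous function on a sphere of dimension
at least two whose averages over all great circles vanish is odd.

\underline{Step 1}. Take the vectors $\psi_{i,I}$. Their Gram matrix tends to the
identity. The numbers $\tau_I$ are bounded, for otherwise $A/\tau_I$ would tend
to minus the identity along a subsequence. So we may assume $\tau_I\to\tau$. Then
$A$ tends to the diagonal matrix with entries $\Av_{\mathcal C_i}Y-\tau$, and one
of these entries must vanish. Thus $\Av_{\mathcal C}Y=\tau$ for all but at most
$k_0$ circles, and so for all circles by continuity. By Funk's theorem $Y-\tau$
is odd.

\underline{Step 2}. Take the vectors $\psi_{i,\lceil I/2\rceil}$. Along a
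subsequence, $A$ tends to $(\rho-1)\tau$ times the identity, for some $\rho\ge2$.
Hence $\tau=0$ and $Y$ is odd. By (ii), $m>2$.

\underline{Step 3}. Take the vectors $\psi_{i,I}$ and $\psi_{j,I-1}$ together,
and look at the block of $A$ which pairs the first family with the second. The
term containing $\tau_I$ vanishes there, because different channels are
orthogonal. After multiplication by $\sqrt{2\nu}$, this block tends to the
diagonal matrix with entries
$(m-2)\Av_{\mathcal C_i}(\zeta_{\mathcal C_i}Y)$. Again one entry must vanish.
Since $Y$ is real, we conclude as in Step 1 that $\Av_{\mathcal C}(x_jY)=0$ for
all $j$ and all $\mathcal C$. The functions $x_jY$ are even, so they vanish by
Funk's theorem. Thus $Y=0$, which is a contradiction.
\end{proof}

\section{Spectral aspects --- the final part}\label{final}

In the next two subsections we assume that $W=0$ for $r>R_0$.

\subsection{The splitting controls the Dirichlet-to-Neumann map}\label{DN}

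Each eigenvalue of $H_R$ is strictly decreasing in $R$. Indeed, if the $k$-th
eigenvalues agreed for some $R<R'$, the min-max principle would produce an
eigenfunction of $H_{R'}$ vanishing on $R<r<R'$. Since $M_{R'}$ is connected,
this contradicts elliptic unique continuation.\footnote{For the rough potentials
of Theorem \ref{hyd} this is the theorem of Jerison and Kenig \cite{JK}, which
allows potentials in $L^{3/2}_{\mr{loc}}(\bb R^3)$.} The same applies to the
Dirichlet realization $H_{\mu,R}$ of $H_\mu$ on $0<r<R$. Avoiding countably many
values, we fix $R>R_0+2$ such that
\begin{itemize}
\item $0$ does not belong to the discrete set
$\Sigma=\operatorname{spec}H_R\cup\operatorname{spec}H_{\mu,R}$;
\item all the numbers $\kappa_l$ of Lemma \ref{radial} are nonzero.
\end{itemize}

Let $z\notin\Sigma$, and let $f\in\ms L$ be of Sobolev class $3/2$. Choose a
section $\tilde f$ of Sobolev class $2$, supported near $r=R$, with
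$\gamma\tilde f=f$. Then
\[
\mathcal P(z)f=\tilde f-(H_R-z)^{-1}(H-z)\tilde f
\]
is the solution of the Dirichlet problem on $M_R$ with energy $z$ and boundary
value $f$. Define $\mathcal P_\mu(z)$ in the same way for $H_\mu$. The difference
of the two Dirichlet-to-Neumann maps is
\[
\boxed{\,B(z)=\gamma_1\mathcal P(z)-\gamma_1\mathcal P_\mu(z).\,}
\]

\begin{Lem}\label{glue}
1) For $z\notin\Sigma$, $\mathcal P(z)$ extends to a bounded operator from
$\ms L$ to $L^2(M_R)$, and $B(z)$ extends to a compact operator on $\ms L$. Both
depend holomorphically on $z$.

2) Let $z\notin\Sigma$, $\phi\in\Dom H$ and $f=\gamma\phi$. Write
$(H-z)\phi=g_{\mr{in}}+g_{\mr{out}}$, where the two terms live on $M_R$ and on
$\{r\ge R\}$. Let $\tilde\phi$ be the section over $\bb R^D_*$ which equals
$\phi$ for $r\ge R$ and $\mathcal P_\mu(z)f$ for $r<R$. Then $\tilde\phi$ is in
the form domain of $H_\mu$, and
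\begin{gather}
\phi=\mathcal P(z)f+(H_R-z)^{-1}g_{\mr{in}}\quad\text{on }M_R,\label{inside}\\
(H_\mu-z)\tilde\phi=g_{\mr{out}}-\gamma^*b,\qquad
b=B(z)f+\gamma_1(H_R-z)^{-1}g_{\mr{in}} .\label{jump}
\end{gather}
\end{Lem}

\begin{proof}
1) By elliptic regularity near $r=R$, the operators $\gamma_1(H_R-z)^{-1}$ and
$\gamma_1(H_{\mu,R}-z)^{-1}$ map $L^2$ boundedly to the Sobolev space of order
$1/2$ on the sphere. So they are compact as maps into $\ms L$. Green's formula
gives $\mathcal P_\mu(z)=-\big(\gamma_1(H_{\mu,R}-\bar z)^{-1}\big)^*$, which is
therefore bounded and holomorphic. By interior regularity, the same is true of
$[H_\mu,\chi]\mathcal P_\mu(z)$. Since $H=H_\mu$ on the support of $\chi$, and
$\chi=1$ near $r=R$, we have
\[
\mathcal P(z)=\chi\mathcal P_\mu(z)-(H_R-z)^{-1}[H_\mu,\chi]\mathcal P_\mu(z),
\qquad
B(z)=-\gamma_1(H_R-z)^{-1}[H_\mu,\chi]\mathcal P_\mu(z).
\]
The assertions follow.

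2) The section $\phi$ is of Sobolev class $2$ near $r=R$. Cutting off by means of
(\ref{ims}), we see that $\phi-\mathcal P(z)f$, which has zero trace, lies in the
form domain of $H_R$. This gives (\ref{inside}). In the same way $\tilde\phi$,
whose two pieces have the same trace, lies in the form domain of $H_\mu$. By
(\ref{inside}), the outer value of $\gamma_1\tilde\phi$ minus its inner value is
$b$. Integrating by parts on both sides of $r=R$ gives (\ref{jump}).
\end{proof}

The next proposition is the key step. A cluster of $d_I$ eigenvalues contains a
vector whose projection to $\ms H_I$ lies on any prescribed line. We choose that
line in a fixed channel, where the bound states do enter the core.

\begin{Prop}\label{propcore}
Suppose that $B(z)=z^j(B_j+O(z))$ near $z=0$, where $j\ge0$ and $B_j\ne0$. Then
$w_I\ge cI^{-3-2j}$ for all large $I$.
\end{Prop}

\begin{proof}
Otherwise $w_I=o(\nu^{-3-2j})$ along a sequence of levels, to which we restrict
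$I$. Put $\delta=w_I+|\sigma_I|$ and $\eta=\nu^3\delta$. By (\ref{center}),
\begin{equation}\label{eta}
\eta=o(|E_I|^j).
\end{equation}
The spectral subspace $\ms V$ of $H$ for the interval $Z$ has dimension at least
$d_I$, and $\|(H-E_I)\phi\|\le\delta\|\phi\|$ for $\phi\in\ms V$.

The operator $B_j$ is compact and nonzero. Fix $l_*$ and a unit vector
$f_*\in\ms R_{l_*}$ with $B_jf_*\ne0$, and put
$\psi_*=r^{-n}y_{I,l_*}f_*\in\ms H_I$. We use Lemma \ref{glue} with $z=E_I$. The
map $\phi\mapsto P_I\tilde\phi$ from $\ms V$ to $\ms H_I$ is linear, and
$\bb C\psi_*$ has codimension $d_I-1$ in $\ms H_I$. So there are a unit vector
$\phi\in\ms V$ and a number $\alpha$ with
\[
P_I\tilde\phi=\alpha\psi_* .
\]
Put $F=\nu^{3/2}\gamma\phi$ and $B=B(E_I)$. Since $0\notin\Sigma$, the operators
in Lemma \ref{glue} are bounded uniformly for large $I$. In particular
$\|\nu^{3/2}b-BF\|\le C\eta$. Applying $P_I$ and $S_I$ to (\ref{jump}), we obtain
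\begin{equation}\label{two}
P_I\gamma^*b=P_Ig_{\mr{out}},\qquad
\tilde\phi=\alpha\psi_*+S_Ig_{\mr{out}}-S_I\gamma^*b .
\end{equation}

We draw three conclusions. Let $\Pi_l$ be the projection of $\ms L$ onto
$\ms R_l$. The first equation in (\ref{two}) gives
$\sum_{l\le I}y_{I,l}(R)^2\|\Pi_lb\|^2\le\delta^2$. Because
$\nu^{3/2}y_{I,l}(R)\to\kappa_l\ne0$, for each fixed $l$ and large $I$ we have
\begin{equation}\label{c1}
\|\Pi_lBF\|\le C_l\,\eta .
\end{equation}
Next, apply $\nu^{3/2}\gamma$ to the second equation in (\ref{two}).
Proposition \ref{res} gives
\begin{equation}\label{c2}
\|F-\alpha\,\nu^{3/2}y_{I,l_*}(R)f_*\|\le C\|BF\|+C\eta .
\end{equation}
Lastly, the same equation, Proposition \ref{res} and (\ref{inside}) give
\[
1=\|\phi\|\le\|\tilde\phi\|+\|\phi\|_{L^2(M_R)}\le|\alpha|+C\|F\|+C\eta .
\]
As $\eta\to0$, the number $|\alpha|+\|F\|$ is bounded away from zero. Dividing
$\alpha$ and $F$ by it, we may assume that $|\alpha|+\|F\|=1$. Inequalities
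(\ref{c1}) and (\ref{c2}) remain valid, with larger constants.

Now divide (\ref{c1}) by $|E_I|^j$ and use (\ref{eta}). We find that
$\Pi_lB_jF\to0$ for every $l$. The vectors $B_jF$ lie in a compact set, so
$B_jF\to0$ in norm. Hence $BF\to0$, and (\ref{c2}) gives
\[
F-\alpha\kappa_{l_*}f_*\to0 .
\]
Together with $|\alpha|+\|F\|=1$, this shows that $|\alpha|$ stays away from
zero. Applying $B_j$, we get $\alpha\kappa_{l_*}B_jf_*\to0$, contrary to the
choice of $f_*$.
\end{proof}

\subsection{The Dirichlet-to-Neumann map determines the core}

The idea of the following proof, to recover the distance functions as
multiplication operators, belongs to the boundary control method; see
\cite{BK,BD}.

\begin{Prop}\label{proprec}
If $H$ is a Rydberg hamiltonian and $B$ vanishes identically, then $H$ is
equivalent to $H_\mu$.
\end{Prop}

\begin{proof}
\underline{Step 1}: a unitary equivalence. Let $\Omega=\{r>R\}$, viewed as a
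subset of both $M$ and $\bb R^D_*$. Take $g\in L^2(\Omega)$ and $z\notin\bb R$,
and apply (\ref{jump}) to $\phi=(H-z)^{-1}g$. Here $b=0$, so
$(H-z)^{-1}g=(H_\mu-z)^{-1}g$ on $\Omega$. By the spectral theorem,
\[
\langle\theta(H)g,g'\rangle=\langle\theta(H_\mu)g,g'\rangle
\]
for all $g,g'\in L^2(\Omega)$ and all bounded Borel functions $\theta$. Hence
$\Phi:\theta(H_\mu)g\mapsto\theta(H)g$ extends to an isometry between the closed
spans of these vectors.

Apply Lemma \ref{wave} of the appendix to $H$ and to $H_\mu$, with $O$ a small
ball around a point $y\in\Omega$. The Riemannian distance on $\bb R^D_*$ is the
euclidean one. We conclude that, for every $t>0$, $\Phi$ maps
\begin{equation}\label{balls}
L^2(\{|x-y|<t\})\quad\text{onto}\quad L^2(\{d(\cdot,y)<t\}).
\end{equation}
Letting $t\to\infty$, we see that $\Phi$ is a unitary map from
$L^2(\bb R^D_*,\mathcal S^{2\mu})$ onto $L^2(M,\mathcal F)$. By construction
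$\Phi H_\mu=H\Phi$.

\underline{Step 2}: a map of the base. By (\ref{balls}), $\Phi$ carries
multiplication by $|x-y|$ to multiplication by $d(\cdot,y)$. Choose affinely
independent points $y_0,\ldots,y_D\in\Omega$. There is an affine map $\Theta$
such that $x=\Theta(|x-y_0|^2,\ldots,|x-y_D|^2)$. Define a continuous map
$X:M\to\bb R^D$ by
\[
X(p)=\Theta\big(d(p,y_0)^2,\ldots,d(p,y_D)^2\big).
\]
The joint functional calculus gives, for bounded Borel functions $f$,
\begin{equation}\label{mult}
\Phi(f\psi)=(f\circ X)\,\Phi\psi .
\end{equation}
In particular $X^{-1}(0)$ has measure zero, so $M'=X^{-1}(\bb R^D_*)$ is open and
dense.

\underline{Step 3}: a map of the bundle. Both $\Phi$ and $\Phi^{-1}$ send smooth
compactly supported sections to smooth sections, because the images lie in the
domains of all powers of an elliptic operator. Let $O$ be a small ball with
closure in $\bb R^D_*$. Choose smooth compactly supported sections $\xi_i$ which
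form an orthonormal frame over $O$, and put $s_i=\Phi\xi_i$.

Let $\phi$ be smooth with compact support in $X^{-1}(O)$. By (\ref{mult}),
$\Phi^{-1}\phi$ is supported in the compact set
$X(\operatorname{supp}\phi)\subset O$. So $\Phi^{-1}\phi=\sum f_i\xi_i$ with
$f_i\in C_c^\infty(O)$, and $\phi=\sum(f_i\circ X)s_i$ at every point. Thus the
$s_i$ span each fiber over $X^{-1}(O)$. The two bundles have the same rank, so
the $s_i$ form a frame there. Since $X_js_1=\Phi(x_j\xi_1)$ is smooth, $X$ is
smooth on $X^{-1}(O)$. We have shown that there is a smooth bundle isomorphism
$T:X^*\mathcal S^{2\mu}\to\mathcal F$ over $M'$ such that
\begin{equation}\label{T}
\Phi\psi=T(\psi\circ X).
\end{equation}

\underline{Step 4}: the coefficients. For $f\in C_c^\infty(O)$, expand the
identity $H\Phi(f\xi_i)=\Phi H_\mu(f\xi_i)$ and cancel the terms without
derivatives of $f$. This gives
\[
\tfrac12\Delta_M(f\circ X)\,s_i+\nabla_{\operatorname{grad}(f\circ X)}s_i
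=\tfrac12\big((\Delta f)\circ X\big)s_i
+\sum_j\big((\partial_jf)\circ X\big)\,\Phi(\nabla_j\xi_i).
\]
The coefficients of the second derivatives of $f$ give
$\langle dX_j,dX_k\rangle=\delta_{jk}$. So $X$ is a local isometry on $M'$. The
coefficients of the first derivatives then show that $T$ preserves the
connections. Consequently $T$ intertwines the operators $\nabla^*\nabla$, and
$\Phi H_\mu=H\Phi$ gives $U=U_\mu\circ X$ on $M'$. Now $U$ is locally bounded on
$M$, whereas $|U_\mu(x)|\to\infty$ as $x\to0$. Since $M'$ is dense, $M'=M$.

Suppose that $X$ is not injective. Then two disjoint nonempty open sets
$O_1,O_2\subset M$ are mapped isometrically onto the same set. By (\ref{T}), a
section in the range of $\Phi$ which vanishes on $O_2$ also vanishes on $O_1$.
This contradicts the surjectivity of $\Phi$. So $X$ is an isometric embedding.
Since $\Phi$ preserves norms, (\ref{T}) shows that $X(M)$ has full measure and
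that $T$ is unitary.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{hyd}}

\underline{Theorem \ref{main}, part 1)}. If $W$ has the form (\ref{tail}), use
Proposition \ref{proptail}. Otherwise $W=0$ for large $r$. As $H$ is not
equivalent to $H_\mu$, Proposition \ref{proprec} shows that $B$ does not vanish
identically. It is holomorphic on the connected set $\bb C\setminus\Sigma$, so it
has a finite order of vanishing $j$ at $0$. Proposition \ref{propcore} applies.

\underline{Theorem \ref{main}, part 2)}. Statement (c) implies (a) and (b) by the
main theorem of \cite{MZ}. Assume (a) or (b). Then, apart from a finite
dimensional invariant subspace, the space of negative energy states is an
orthogonal sum of subspaces $V_i$, $i\ge i_0$, where $\dim V_i=d_i$ and $H$ is
scalar on $V_i$. In case (b) the $V_i$ are the $K$-types. They are pairwise
inequivalent, so $H$ is scalar on each of them by Schur's lemma.

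For large $i$ the eigenvalue on $V_i$ lies in a window $Z_{I(i)}$, and Lemma
\ref{count} gives $d_i\le d_{I(i)}+k_0$. Since $d_i-d_{i-1}\to\infty$, we have
$I(i)\ge i$ for all large $i$. If $I(i)>i$ for some large $i$, then $H$ has at
most $d_0+\cdots+d_{i-1}+C$ eigenvalues below the upper end of $Z_i$. By Lemma
\ref{count} it has at least $d_0+\cdots+d_i-C$ of them, which is impossible for
large $i$. Therefore $I(i)=i$ and $w_i=0$ for all large $i$, and (c) follows from
part 1).

\underline{Theorem \ref{hyd}, part 1)}. By Propositions \ref{proptail} and
\ref{propcore}, it remains to show that $B(0)\ne0$ when $W$ is nonzero and has
compact support. We use the uniqueness theorem of Sylvester and Uhlmann
\cite{SU}, in its extension to unbounded potentials \cite{Ch,DKS}. It states that
two potentials $V_1,V_2$ in $L^2$ of a ball in $\bb R^3$ are equal if $0$ is not
a Dirichlet eigenvalue of $-\Delta+V_1$ or $-\Delta+V_2$ and their
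Dirichlet-to-Neumann maps agree. With $V_1=-2/r+2W$ and $V_2=-2/r$, the equation
$B(0)=0$ would give $W=0$.

\underline{Theorem \ref{hyd}, part 2)}. Translate $\varrho$ so that its dipole
moment vanishes, and put $W=\frac1r-\varrho*\frac1r\in L^2_{\mr{loc}}$. For large
$r$, the multipole expansion reads $W=\sum_{k\ge2}r^{-k-1}Y_k$, where $Y_k$ is a
spherical harmonic of degree $k$. So $W$ satisfies (ii). Since $w_I=0$ for
infinitely many $I$, part 1) gives $W=0$. Taking the Laplacian, we get
$\varrho=\delta_0$. \qed

\appendix
\section{Waves issuing from an open set}

Let $H$ be a Rydberg hamiltonian, and choose a constant $a$ with $A=2H+a\ge0$.
The following lemma is standard on complete manifolds. We explain why it holds on
$M$.

\begin{Lem}\label{wave}
Let $O\subset M$ be a nonempty open set and let $t>0$. The closed span of the
sections $\cos(s\sqrt A)g$, with $g\in L^2(O)$ and $|s|<t$, is
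$L^2(\{d(\cdot,O)<t\})$.
\end{Lem}

\begin{proof}
Let $\varphi$ be real, bounded and Lipschitz. By (\ref{ims}), multiplication by
$e^{\varphi}$ preserves the form domain. For $u=e^{-\tau A}g$ we therefore have
\[
\frac{d}{d\tau}\|e^\varphi u\|^2
=-2\|A^{1/2}(e^\varphi u)\|^2+2\int|d\varphi|^2|e^\varphi u|^2
\le2\|d\varphi\|_\infty^2\|e^\varphi u\|^2 .
\]
Take for $\varphi$ a multiple of a truncated distance function and optimize over
the multiple. If the supports of $g$ and $g'$ are at distance $\rho$, we get the
Davies--Gaffney estimate
\[
|\langle e^{-\tau A}g,g'\rangle|\le e^{-\rho^2/4\tau}\|g\|\,\|g'\|.
\]
For a nonnegative self-adjoint operator, this estimate implies
$\langle\cos(s\sqrt A)g,g'\rangle=0$ for $|s|<\rho$; see \cite{Si}. So the span
is contained in $L^2(\{d(\cdot,O)<t\})$.

For the converse we use Tataru's unique continuation theorem \cite{Ta}, which
holds for systems with scalar principal part \cite{EINT}. In its global form
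\cite{KKL,KOP} it says the following. Let $u$ be a smooth solution of
$(\partial_s^2+\nabla^*\nabla+V)u=0$, where the coefficients are smooth and
independent of $s$. If $u$ vanishes on $(-t,t)\times O$, then $u(s,p)=0$ whenever
$|s|+d(p,O)<t$. The conclusion at $p$ involves only a compact neighborhood of a
path from $O$ to $p$, so completeness is not needed.

Let $v$ be orthogonal to the span. Then $u(s)=\cos(s\sqrt A)v$ vanishes on
$(-t,t)\times O$. Convolving in $s$ with a bump function of width $\epsilon$
gives a smooth solution which vanishes on $(-t+\epsilon,t-\epsilon)\times O$.
Applying the theorem and letting $\epsilon\to0$, we find that $v=u(0)$ vanishes
on $\{d(\cdot,O)<t\}$.
\end{proof}

\end{document}
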